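\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{assump}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{{\bf E}}
\newcommand{\prob}{{\bf P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\z}{\bm{z}}
\newcommand{\D}{\bm{D}}

\title{Spatial Experiments That Adapt to Unknown Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rate-optimal experiments for the global average treatment effect randomize clusters whose size depends on how fast spatial interference decays. This is rarely known at the design stage. We construct a single design, depending only on unit locations, that allows the spatial scale to be selected after outcomes are observed. It overlays semi-transparent random patches of all sizes, and the estimator removes contamination between scales by polynomial extrapolation. We prove a finite-sample oracle inequality for arbitrary bounded potential outcomes. If interference in $\R^d$ decays like $s^{-\gamma}$ and treatments interact at any fixed order, the error is of order $(\log^2 n/n)^{\gamma/(2\gamma+d)}$ simultaneously for all $\gamma>0$. We show that no design and estimator can improve the factor $\log^2 n$, even for additive outcomes. Interactions of order $\beta$ at range $r$ inflate the variance by $\min\{\beta^2,r^d\}$. Up to logarithms, this is unavoidable for any design that retains the parametric rate in the absence of interference. We also give finite-sample confidence intervals for which the decay assumption may be chosen after the experiment, and an extension to arbitrary networks.
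\end{abstract}

\section{Introduction}\label{sintro}

An experiment assigns binary treatments to a set $\N_n$ of $n$ units located in space. Write $Y_i(\z)$ for the outcome of unit $i$ when the assignment vector is $\z\in\{0,1\}^n$. There is \emph{interference} if this depends on coordinates other than $z_i$. A decision maker who will either adopt the treatment everywhere or abandon it needs the \emph{global average treatment effect}
\[
\theta_n=\frac1n\sum_{i\in\N_n}\big(Y_i(\bm 1)-Y_i(\bm 0)\big).
\]

Leung \cite{leung22} showed that $\theta_n$ can be estimated if treatments farther than $s$ from a unit move its outcome by at most $\psi(s)$, for a decaying function $\psi$. Randomizing clusters of side $r$ in dimension $d$ trades a bias of order $\psi(r)$ against a variance of order $r^d/n$. For $\psi(s)=s^{-\gamma}$, the best $r$ gives the rate $n^{-\gamma/(2\gamma+d)}$, which Faridani and Niehaus \cite{fn} proved optimal over all designs and linear estimators.

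The best $r$ depends on $\psi$. In nonparametric regression this would be a small obstacle, because a bandwidth is chosen after the data are collected. A cluster size is fixed beforehand, and a wrong choice costs a power of $n$. The advice in \cite{leung22} for the plane is to prepare for the slowest decay allowed there and use $n^{2/3}$ clusters. The worst-case error is then of order $n^{-1/3}$ even when there is no interference at all. That paper leaves open how to choose the number of clusters and the estimator's radius from data, and it anticipates that doing so requires further restrictions on interference.

We solve this problem by removing the cluster size from the design. The restriction that matters turns out to be the \emph{order} $\beta$ at which treatments interact, that is, the degree of $Y_i$ as a polynomial in $\z$. We make three contributions.

(1) We construct an \emph{overlay design} that uses neither $\psi$ nor $\beta$, and an estimator that selects its radius from the data. For any fixed order, its error is $(\log^2n/n)^{\gamma/(2\gamma+d)}$ for all $\gamma>0$ at once, and within logarithms of $n^{-1/2}$ under exponential decay (Theorem \ref{tupper}). This covers the Cliff--Ord and moving-average models of \cite{leung22}. With more logarithms it covers smooth nonlinear equilibrium models.

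(2) We prove that the factor $\log^2n$ is sharp over all designs and all estimators (Theorem \ref{tlog}). One logarithm is the usual price of adaptively estimating a linear functional. The other arises because a single assignment must share its variation among all spatial scales.

(3) We determine the price of high-order interactions. The overlay design inflates the variance at range $r$ by $\min\{\beta^2,r^d\}$, up to logarithms. Every design that is nearly root-$n$ without interference pays as much (Theorem \ref{torder}). Among such designs, ours is therefore near-optimal for every decay exponent and every order simultaneously.

The difficulty is that large and small clusters compete for the same units. Long-range effects show only in large regions that are almost entirely treated. Such regions hide the control outcomes that a short-range analysis needs. In the overlay design, each patch lets a random fraction of the smaller patches show through it. A unit's mean outcome is a polynomial of degree $\beta$ in this fraction, so it can be extrapolated exactly to a fraction of zero. The identity holds conditionally on all other patches, and this keeps the randomness of a few large patches out of the short-range estimates.

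\subsection{Related Literature}

Graph cluster randomization was proposed in \cite{ugander}, and the decay condition originates in \cite{leungani}. The closest papers are \cite{leung22,leungcrt,fn}. Each derives the cluster size from a decay exponent supplied by the researcher. Faridani and Niehaus also find that additivity does not improve the rate when $\gamma$ is known. Our results show that it does when $\gamma$ is unknown.

Minimax theory over all designs and estimators is developed in \cite{khs,karwa} for a known interference structure. Belloni et al.\ \cite{belloni} and Thiyageswaran et al.\ \cite{thiya} select neighborhoods or exposure thresholds from data but take the assignment mechanism as given. Other work runs different designs on different parts of the population \cite{pouget19,pouget18,jiang}. Remark \ref{rsplit} explains why dividing the population among cluster sizes cannot give our rates.

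Several ingredients are borrowed. The low-order model, and the observation that mean outcomes in it are polynomials in the treatment probability, are due to Cortez-Rodriguez, Eichhorn and Yu \cite{cortez22,cortez23}. They extrapolate across the periods of a rollout, whereas we measure each unit once. The model is combined with clustering in \cite{cortez25,eichhorn}. Our extrapolation nodes and their probabilities are those of Hoel and Levine \cite{hoel}. Overlaying random shapes of all sizes is the idea of the scale-invariant dead leaves model \cite{leaves}. Activating neighborhoods at random and resolving their conflicts is the idea of the conflict graph design \cite{conflict}. The selection rule is a form of Lepski's method \cite{lepski,gl}, and the last step in the proof of Theorem \ref{tlog} follows Brown and Low \cite{brownlow}.

\subsection{Outline}

Section \ref{ssetup} sets out the model, design and estimator. Section \ref{srates} contains the upper and lower bounds. Section \ref{sinfer} constructs confidence intervals, \S\ref{snet} treats networks, and \S\ref{sconc} concludes. Longer proofs are in Appendix \ref{sproofs}.

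\section{Setup}\label{ssetup}

Units are labeled by their locations in $\R^d$, which carries the sup metric $\rho$. Let $\N(i,s)=\{j\in\N_n:\rho(i,j)\le s\}$. Potential outcomes are non-random, $\D$ is the realized assignment, and we observe $Y_i=Y_i(\D)$. Throughout, $n\geq2$.

\begin{assump}[Bounded Outcomes]\label{abound}
$|Y_i(\z)|\le1$ for all $i$ and $\z$.
\end{assump}

\begin{assump}[Increasing Domain]\label{adomain}
Distinct units satisfy $\rho(i,j)\ge1$, and $\N_n\subset[0,2^K)^d$ for an integer $K$ with $2^{Kd}\le c_0n$.
\end{assump}

\noindent These are the conditions of \cite{leung22,fn} after a change of units. A \emph{dyadic cube of level $k$} is a set $2^k(v+[0,1)^d)\subset[0,2^K)^d$ with $v\in\mathbb Z^d$. It contains at most $2^{kd}$ units. In particular $n\le2^{Kd}$, so $K$ is of order $\log n$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $d$ and $c_0$.

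\subsection{Spatial Interference}

Our upper bound makes no assumption on interference. It is stated in terms of how well outcomes are approximated by local polynomials. For $r\ge0$ and $\beta\in\{1,2,\dots,\infty\}$, let
\[
B_i(r,\beta)=\min_P\max_{\z\in\{0,1\}^n}|Y_i(\z)-P(\z)|,\qquad B(r,\beta)=\frac1n\sum_{i\in\N_n}B_i(r,\beta),
\]
where $P$ ranges over polynomials of degree at most $\beta$ in $(z_j)_{j\in\N(i,r)}$. These quantities are at most one and are non-increasing in both arguments.

For non-increasing $\psi:[0,\infty)\to[0,\infty]$, the decay condition of \cite{leung22} is that, for all $i$ and $s$,
\begin{equation}\label{ani}
|Y_i(\z)-Y_i(\z')|\le\psi(s)\quad\text{whenever $\z$ and $\z'$ agree on $\N(i,s)$.}
\end{equation}
Let $\Y(\psi,\beta)$ be the set of potential outcomes that satisfy Assumption \ref{abound} and \eqref{ani} and are polynomials of degree at most $\beta$. Coefficients may differ arbitrarily across units, and $\beta=\infty$ is no restriction. Setting distant treatments to zero shows that $B(r,\beta)\le\psi(r)$ on this class. We write $\psi_\gamma(s)=s^{-\gamma}$.

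The Cliff--Ord model has an affine reduced form, so its order is one. Smooth nonlinear models are exponentially close to low order, with constants that do not depend on $n$.

\begin{proposition}\label{panalytic}
Let $\Omega=\{\zeta\in\mathbb C:\mathrm{dist}(\zeta,[0,1])<\tau\}$. Suppose \eqref{ani} holds and each $Y_i$ extends to a holomorphic function on $\Omega^n$ bounded by $M$. Then $B(r,\beta)\le\psi(r)+Mt^{\beta+1}/(1-t)$, where $t\in(0,1)$ depends only on $\tau$.
\end{proposition}

\begin{proof}
Let $F$ be the extension of $Y_i$ with the coordinates outside $\N(i,r)$ set to zero, so $|F-Y_i|\le\psi(r)$ on $\{0,1\}^n$. Take a conformal map $\chi$ of the unit disc onto $\Omega$ with $\chi(0)=0$, rotated so that $\chi(t)=1$ for some $t\in(0,1)$. For binary $\z$, the function $\zeta\mapsto F(\chi(\zeta)\z)$ is holomorphic on the disc and bounded by $M$. Its $j$th Taylor coefficient $P_j(\z)$ is a polynomial of degree at most $j$ by the chain rule, and $|P_j(\z)|\le M$ by Cauchy's estimate. Now truncate $F(\z)=\sum_jP_j(\z)t^j$ at $j=\beta$ and take real parts.
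\end{proof}

An example is the equilibrium $Y_i=\Phi(\mu_i+\sum_jA_{ij}Y_j+\sum_jA'_{ij}z_j)$ with $\Phi$ logistic, where the absolute row sums of $A$ and $A'$ are at most $a<4$ and $a'$. Choose $\tau'>0$ so that $|\Phi'|\le g<1/a$ on the strip $|\mathrm{Im}\,\zeta|\le\tau'$, and $\tau>0$ so that $a'\tau\le(1-ag)\tau'$. For $\z\in\Omega^n$, the right-hand side is a sup-norm contraction of $\{y\in\mathbb C^n:\max_j|\mathrm{Im}\,y_j|\le g\tau'\}$. Its fixed point is holomorphic in $\z$ and bounded by $1+g\tau'$.

\subsection{Design and Estimator}\label{sdesign}

\emph{Patches.} For each $k=0,\dots,K$ and each occupied dyadic cube of level $k$ there is a \emph{patch} $\ell$. Its \emph{core} $C_\ell$ is the set of units in the cube. Its \emph{region} $R_\ell$ is the set of units in the concentric half-open cube of side $3\cdot2^k$. The cores of a level partition $\N_n$, and $\N(i,2^k)\subset R_\ell$ for $i\in C_\ell$.

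Split each level into $3^d$ \emph{layers} according to the cube's index $v$ modulo $3$. This gives $L=3^d(K+1)$ layers, and regions in the same layer are disjoint. Number the patches $1,2,\dots$ layer by layer, from small to large. Write $\ell\sim\ell'$ if $\ell\ne\ell'$ and $R_\ell\cap R_{\ell'}\neq\varnothing$. A region meets at most $2^d$ regions of any later layer.

\emph{Transparencies.} For $b\in\{1,2,4,\dots\}$ and $t=0,\dots,b$, define
\[
\eta_{bt}=\frac{\cosh(1/b)-\cos(t\pi/b)}{\cosh(1/b)+1},\qquad w_{bt}=\prod_{s\ne t}\frac{\eta_{bs}}{\eta_{bs}-\eta_{bt}},\qquad\Lambda=\cosh1<1.55.
\]
The nodes increase from $\eta_{b0}=\tanh^2(1/(2b))\in[1/(5b^2),1/(4b^2)]$ to $\eta_{bb}=1$. Hence $w_{bt}$ has sign $(-1)^t$, and $w_{b0}\ge1$. For every polynomial $g$ of degree at most $b$,
\begin{equation}\label{lagrange}
\sum_tw_{bt}\,g(\eta_{bt})=g(0),\qquad\text{and}\qquad\sum_t|w_{bt}|=\Lambda.
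\end{equation}
The first identity is Lagrange interpolation. For the second, apply the first to the Chebyshev polynomial of degree $b$ evaluated at $\cosh(1/b)-(\cosh(1/b)+1)\eta$. This equals $(-1)^t$ at $\eta_{bt}$ and $\cosh1$ at zero. Finally, let
\[
\varphi(b)=b^2(1+\log_2b)^2\quad(b\geq1),\qquad q_b=\frac1{10\cdot2^dL\,\varphi(b)}.
\]

\begin{assump}[Overlay Design]\label{adesign}
Independently across patches, draw a fair coin $X_\ell\in\{0,1\}$ and, independently of it, a transparency $\eta_\ell$ as follows. With probability $q_b|w_{bt}|/\Lambda$, set $(b_\ell,t_\ell)=(b,t)$ and $\eta_\ell=\eta_{bt}$. With the remaining probability, set $b_\ell=t_\ell=0$ and $\eta_\ell=1$. Draw independent uniform variables $U_{\ell o}$ on $(0,1)$ for $o=0$ and for every patch $o<\ell$ with $o\sim\ell$.

Every unit starts with owner $0$. In increasing order, each patch $\ell$ becomes the owner of those units in $R_\ell$ whose current owner $o$ has $U_{\ell o}>\eta_\ell$. A unit with final owner $o$ receives treatment $X_o$, where $X_0=0$.
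\end{assump}

\noindent Thus each earlier owner shows through patch $\ell$ with probability $\eta_\ell$, and it does so as a whole.

\emph{Weights.} Fix an order $\beta$ for the analysis. If it is finite, round it up to a power of two, which affects only constants below. The indicator that $\ell$ shows through all later patches, and its conditional probability, are
\[
I_\ell=\prod_{\ell'>\ell,\ \ell'\sim\ell}\bm1\{U_{\ell'\ell}\le\eta_{\ell'}\},\qquad\pi_\ell=\prod_{\ell'>\ell,\ \ell'\sim\ell}\eta_{\ell'}.
\]
For $\ell$ of level $k$, let $b^*$ be the smallest power of two whose square is at least $(3\cdot2^k)^d$. If $\beta<b^*$, set
\begin{equation}\label{wext}
S_\ell=\Lambda(-1)^{t_\ell}\bm1\{b_\ell=\beta\},\qquad p_\ell=q_\beta\pi_\ell.
\end{equation}
If $\beta\ge b^*$, extrapolation is unnecessary. Let $M_\ell$ be the number of distinct owners in $R_\ell$ just before $\ell$'s turn, and set
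\begin{equation}\label{wht}
S_\ell=\bm1\{b_\ell=b^*,\ t_\ell=0,\ \ell\text{ takes all of }R_\ell\},\qquad p_\ell=q_{b^*}\frac{w_{b^*0}}{\Lambda}(1-\eta_{b^*0})^{M_\ell}\pi_\ell.
\end{equation}
In both cases the weight is $W_\ell=2(2X_\ell-1)S_\ell I_\ell/p_\ell$.

Let $V_\ell$ consist of $X_\ell$, $(b_\ell,t_\ell)$ and all uniform variables having $\ell$ as one of their two indices. Let $\F_\ell$ be generated by all design variables outside $V_\ell$. The next identity is the basis of our upper bounds.

\begin{proposition}\label{pkey}
The variable $p_\ell$ equals $\prob(W_\ell\neq0\mid\F_\ell)$. For every polynomial $P$ of degree at most $\beta$ in $(z_j)_{j\in R_\ell}$,
\[
\E[W_\ell P(\D)\mid\F_\ell]=P(\bm1)-P(\bm0).
\]
\end{proposition}

\begin{proof}
For $j\in R_\ell$, let $o(j)$ be its owner just before $\ell$'s turn, and let $D_j^-$ be the treatment it would receive if $\ell$ were skipped. These are $\F_\ell$-measurable, as are $M_\ell$ and $\pi_\ell$. Put $Z_o=\bm1\{U_{\ell o}\le\eta_\ell\}$. If $\ell$ does not take $j$, then $j$ has the same subsequent owners as if $\ell$ were skipped. If $\ell$ takes $j$ and $I_\ell=1$, then it keeps $j$. So on $\{I_\ell=1\}$,
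\[
D_j=\tilde D_j:=Z_{o(j)}D_j^-+(1-Z_{o(j)})X_\ell\qquad(j\in R_\ell).
\]
Given $\F_\ell$, the indicator $I_\ell$ depends only on $(U_{\ell'\ell})_{\ell'>\ell}$. It therefore has mean $\pi_\ell$ and is independent of $(X_\ell,S_\ell,\tilde\D)$. The formulas for $p_\ell$ follow.

In case \eqref{wht}, $W_\ell\ne0$ implies $D_j=X_\ell$ on $R_\ell$, and $X_\ell$ is conditionally independent of this event. This gives the identity.

In case \eqref{wext}, condition also on $X_\ell=x$ and $(b_\ell,t_\ell)$. The $Z_o$ are then i.i.d.\ Bernoulli$(\eta_\ell)$. Each $\tilde D_j$ is affine in a single $Z_o$, so $P(\tilde\D)$ has degree at most $\beta$ in the $Z_o$. Its conditional mean is thus $g_x(\eta_\ell)$, where $g_x$ is an $\F_\ell$-measurable polynomial of degree at most $\beta$ with $g_x(0)=P(x\bm1)$. By \eqref{lagrange},
\[
\E[W_\ell P(\D)\mid\F_\ell]=\sum_tw_{\beta t}\big(g_1(\eta_{\beta t})-g_0(\eta_{\beta t})\big)=P(\bm1)-P(\bm0).\qedhere
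\]
\end{proof}

\emph{Estimator.} Fix $\lambda>0$. Let $\omega_\ell=|C_\ell|/n$, and let $\bar Y_\ell$ be the mean observed outcome in $C_\ell$. For a layer $\A$, put $v_\A=\sum_{\ell\in\A}\omega_\ell^2/p_\ell$. Call $\ell\in\A$ \emph{retained} if $\omega_\ell/p_\ell\le\sqrt{v_\A/\lambda}$. The estimator at radius $2^k$ and its error bar are
\[
\hat\theta_k=\sum_{\text{retained }\ell\text{ of level }k}\omega_\ell W_\ell\bar Y_\ell,\qquad\hat\sigma_k=20\sum_{\A\text{ of level }k}\sqrt{\lambda v_\A}.
\]
We select the radius by comparing each estimate with those at larger radii:
\begin{equation}\label{select}
T_k=\max_{j\ge k}\big(|\hat\theta_j-\hat\theta_k|-\hat\sigma_j-\hat\sigma_k\big)_+,\qquad\hat k\in\arg\min_k\,(T_k+\hat\sigma_k).
\end{equation}
The final estimator $\hat\theta$ is the projection of $\hat\theta_{\hat k}$ onto $[-2,2]$.

\begin{remark}[Overlap]
The probabilities $p_\ell$ are not bounded away from zero, since a patch may lie under several nearly opaque ones. The $q_b$ are chosen to make this rare enough that $\E[1/\pi_\ell]\le e$, however many layers there are.
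\end{remark}

\section{Adaptive Rates}\label{srates}

\subsection{Rate of Convergence}

\begin{theorem}\label{tupper}
Let $\lambda=\log n$. Under Assumptions \ref{abound}--\ref{adesign}, for every $\beta\in\{1,2,\dots,\infty\}$,
\[
\E(\hat\theta-\theta_n)^2\lesssim\inf_{r\ge1}\Big\{B(r,\beta)^2+\varphi\big(\min\{\beta,r^{d/2}\}\big)\frac{r^d\log^2n}{n}\Big\}.
\]
In particular, for finite $\beta$ and all $\gamma>0$,
\begin{equation}\label{rate}
\sup_{\Y(\psi_\gamma,\beta)}\E(\hat\theta-\theta_n)^2\lesssim\varphi(\beta)\Big(\frac{\log^2n}{n}\Big)^{2\gamma/(2\gamma+d)}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lband}(a), outside an event of probability $2L/n$,
\begin{equation}\label{band}
|\hat\theta_k-\theta_n|\le6B(2^k,\beta)+\hat\sigma_k\qquad\text{for all }k.
\end{equation}
Since $B(\cdot,\beta)$ is non-increasing, \eqref{band} implies $T_k\le12B(2^k,\beta)$. The definitions of $T_{\min\{k,\hat k\}}$ and $\hat k$ give
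\[
|\hat\theta_{\hat k}-\hat\theta_k|\le T_{\hat k}+\hat\sigma_{\hat k}+T_k+\hat\sigma_k\le2(T_k+\hat\sigma_k).
\]
Hence, whenever \eqref{band} holds,
\begin{equation}\label{oracle}
|\hat\theta-\theta_n|\le30B(2^k,\beta)+3\hat\sigma_k\qquad\text{for all }k.
\end{equation}
Otherwise the error is at most $4$. So $\E(\hat\theta-\theta_n)^2\lesssim B(2^k,\beta)^2+\E\hat\sigma_k^2+L/n$ for each $k$.

Given $r\ge1$, take $k=\min\{\lceil\log_2r\rceil,K\}$. Then $2^k\le2r$. Also $B(2^k,\beta)\le B(r,\beta)$, where for $r>2^K$ we use $\N(i,2^K)=\N_n$. Lemma \ref{lband}(b) and $L\lesssim\log n$ give the first claim. For \eqref{rate}, take $r=(n/\log^2n)^{1/(2\gamma+d)}$.
\end{proof}

The lower bounds apply to all procedures. A \emph{design} is any random element $\Xi$ that determines $\D$ and whose law does not depend on the potential outcomes. An \emph{estimator} $\tilde\theta$ is any measurable function of $\Xi$ and the observed outcomes. The first bound shows that \eqref{rate} is the exact adaptive rate.

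\begin{theorem}\label{tlog}
Fix $0<\gamma_1<\gamma_2$. There are $c>0$ and $n_0$, depending only on $(d,c_0,\gamma_1,\gamma_2)$, such that for every population satisfying Assumption \ref{adomain} with $n\ge n_0$, every design and every estimator,
\[
\sup_{\gamma\in[\gamma_1,\gamma_2]}\Big(\frac n{\log^2n}\Big)^{2\gamma/(2\gamma+d)}\sup_{\Y(\psi_\gamma,1)}\E(\tilde\theta-\theta_n)^2\ge c.
\]
\end{theorem}

\begin{proof}
See Appendix \ref{sproofs}.
\end{proof}

\noindent The variances of an assignment vector at the different spatial scales sum to at most one. Some relevant scale therefore receives a share of order at most $1/\log n$. The proof places the spillovers at that scale and conceals them with bounded heterogeneity in baseline outcomes. The second bound accounts for the dependence on $\beta$.

\begin{theorem}\label{torder}
Let Assumption \ref{adomain} hold, and let $H\ge1$. Suppose a design admits an estimator with mean-squared error at most $H/n$ for all outcomes that satisfy Assumption \ref{abound} and have no interference. Then for every estimator based on this design, every $\psi$ and $\beta$, and every $r\in[1,2^K]$,
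\[
\sup_{\Y(\psi,\beta)}\E(\tilde\theta-\theta_n)^2\gtrsim\min\Big\{1,\ \psi(r)^2,\ \max\Big\{1,\frac{\min\{\beta^2,r^d\}}H\Big\}\frac{r^d}n\Big\}.
\]
\end{theorem}

\begin{proof}
See Appendix \ref{sproofs}.
\end{proof}

To compare the bounds, let $r$ solve $r^{-2\gamma}=\min\{\beta^2,r^d\}r^d/n$. Then $r\in[1,2^K]$, and the common value is
\begin{equation}\label{frontier}
\min\big\{(\beta^2/n)^{2\gamma/(2\gamma+d)},\ n^{-\gamma/(\gamma+d)}\big\}.
\end{equation}
By Theorem \ref{tupper}, the overlay design has $H\lesssim\log^2n$, and its risk on $\Y(\psi_\gamma,\beta)$ is within a factor of order $\log^4n$ of \eqref{frontier}. By Theorem \ref{torder}, no design with polylogarithmic $H$ beats \eqref{frontier} by more than a polylogarithmic factor. This is so even if that design is tailored to $\gamma$ and $\beta$, and $\beta$ may grow with $n$.

\begin{remark}[Dividing the population]\label{rsplit}
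One might instead give each cluster size its own share of the population. Suppose an expected fraction $f$ of the units lie in fully treated dyadic cubes of side $r$, each holding order $r^d$ units. Inequality \eqref{sutva} below then gives $H\gtrsim fr^d$. With $f$ of order $1/\log n$ and $r$ a power of $n$, the loss is polynomial.
\end{remark}

\subsection{Examples}

The design is the same in all of the following cases. Rates refer to root mean-squared error.

\emph{Exposure mappings.} If outcomes depend only on treatments within a fixed, unknown distance, then $\beta=\infty$ gives the rate $n^{-1/2}\log n$.

\emph{Exponential decay.} For a fixed order, as in the Cliff--Ord model with local weights, the rate is $n^{-1/2}(\log n)^{1+d/2}$. For unrestricted outcomes, $\beta=\infty$ still gives $n^{-1/2}$ up to logarithms.

\emph{Polynomial decay.} For a fixed order, the rate is $(\log^2n/n)^{\gamma/(2\gamma+d)}$. In the plane this beats $n^{-1/3}$ by a power of $n$ for every $\gamma>2$. For unrestricted outcomes, the rate is $n^{-\gamma/(2\gamma+2d)}$ up to logarithms.

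\emph{Smooth equilibria.} Under the conditions of Proposition \ref{panalytic}, take $\beta=\lceil\log^2n\rceil$. The approximation term is eventually below $1/n$, so the rate is $n^{-\gamma/(2\gamma+d)}$ up to logarithms. This choice also covers every fixed order, and it leaves nothing to be specified about interference.

\subsection{Practical Considerations}

Each unit lies in at most $L$ regions, so the assignment takes $O(n\log n)$ ownership updates. The random numbers must be stored, because the weights use them. The order $\beta$ enters only the analysis, and several values can be reported from one experiment. We have not optimized the constants, and they are large. A researcher who knows $\psi$ should still use clusters of a single size.

\section{Inference}\label{sinfer}

Our confidence interval uses a bound on the bias, and hence an assumption on $\psi$. Under the overlay design, this assumption can be made after the experiment. Define
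\[
\mathrm{CI}(\psi)=\bigcap_{k=0}^K\big[\hat\theta_k-6\psi(2^k)-\hat\sigma_k,\ \hat\theta_k+6\psi(2^k)+\hat\sigma_k\big].
\]

\begin{theorem}\label{tci}
Let $\alpha\in(0,1)$ and $\lambda=\log(2L/\alpha)$. Under Assumptions \ref{abound}--\ref{adesign}, with probability at least $1-\alpha$, we have $\theta_n\in\mathrm{CI}(\psi)$ simultaneously for all $\psi$ with $B(\cdot,\beta)\le\psi$. For fixed $\psi$, the expected length is at most a constant times
\[
\min_k\Big\{\psi(2^k)+\big(\lambda L\,\varphi(\min\{\beta,2^{kd/2}\})\,2^{kd}/n\big)^{1/2}\Big\}.
\]
\end{theorem}

\begin{proof}
The event in Lemma \ref{lband}(a) does not depend on $\psi$ and implies coverage. The length is at most $12\psi(2^k)+2\hat\sigma_k$ for each $k$, so Lemma \ref{lband}(b) gives the bound.
\end{proof}

\noindent Readers who disagree about $\psi$ can thus use the same data. For fixed $\beta$ and $\alpha$, each obtains the bias-variance trade-off of an experiment designed for their own assumption, with the variance inflated by order $\log n\log\log n$.

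\section{Networks}\label{snet}

Proposition \ref{pkey} uses nothing about the shapes of the regions or the values of the $q_b$. We can therefore drop Assumption \ref{adomain} and let $\rho$ be any metric on $\N_n$, such as path distance in a network. Put $\Delta(r)=\max_i|\N(i,2r)|$ and $L=\lceil\log_2n\rceil+1$. For $k=0,\dots,L-1$, let $r_k$ be the largest value taken by $\rho$ for which $\Delta(r_k)\le2^k$.

Give each unit $i$ a patch of level $k$ with core $\{i\}$ and region $\N(i,r_k)$. Order the patches by level, breaking ties arbitrarily. Run the design of Assumption \ref{adesign} with $q_b=1/(10L2^k\varphi(b))$ at level $k$. For finite $\beta$, use the weights \eqref{wext} and retain every patch. Apply \eqref{select} with $\hat\sigma_k^2=6000L^22^k\varphi(\beta)/(\alpha n)$.

\begin{theorem}\label{tnet}
There is an absolute constant $C$ such that, under Assumption \ref{abound}, with probability at least $1-\alpha$,
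\[
|\hat\theta-\theta_n|\le C\inf_{r\ge0}\Big\{B(r,\beta)+\log n\,\sqrt{\varphi(\beta)\Delta(r)/(\alpha n)}\Big\}.
\]
\end{theorem}

\begin{proof}
See Appendix \ref{sproofs}.
\end{proof}

\noindent When interference has a known radius $r$, the conflict graph design \cite{conflict} has variance of order at most $\Delta(r)/n$. Theorem \ref{tnet} matches this bound up to logarithms, for any fixed order, without knowing the radius. It also allows interference of unbounded range, and it does not need the low-conductance clusters discussed in \cite{leung22}. We do not claim that it is optimal on every network.

\section{Conclusion}\label{sconc}

When treatments interact at low order, a spatial experiment need not commit to a cluster size. One design supports estimation at every scale, and ignorance of the decay exponent amounts to dividing the sample size by order $\log^2n$. As the order grows, so does the price, and the same design attains it up to logarithms.

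Two questions remain open. Our estimator selects the radius from data but takes an upper bound on the order as an input, and we do not know the cost of selecting both. Our constants are also conservative, so variance estimates that use the outcomes would be valuable in moderate samples.

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{sproofs}

We use Bernstein's inequality in the following form \cite[Theorem 2.10]{blm}. If the $\xi_i$ are independent, $|\xi_i|\le M$ and $\sum_i\E\xi_i^2\le V$, then $\sum_i(\xi_i-\E\xi_i)$ exceeds $\sqrt{2V\lambda}+M\lambda/3$ with probability at most $e^{-\lambda}$.

\begin{lemma}\label{lband}
Under Assumptions \ref{abound}--\ref{adesign}, for any $\beta$ and $\lambda>0$, (a) inequality \eqref{band} holds with probability at least $1-2Le^{-\lambda}$, and (b) $\E\hat\sigma_k^2\lesssim\lambda L\,\varphi(\min\{\beta,2^{kd/2}\})\,2^{kd}/n$.
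\end{lemma}

\begin{proof}
\emph{Step 1.} We bound each term by local variables. Let $\ell$ have level $k$. Let $P_\ell$, $\bar B_\ell$ and $\vartheta_\ell$ be the averages over $i\in C_\ell$ of the polynomials attaining $B_i(2^k,\beta)$, of $B_i(2^k,\beta)$, and of $Y_i(\bm1)-Y_i(\bm0)$, respectively. Then $P_\ell$ has degree at most $\beta$ and involves only units in $R_\ell$. It is within $\bar B_\ell\le1$ of the mean outcome of the core at every assignment, so $|P_\ell|\le2$. Define
\[
G_\ell^\pm=W_\ell P_\ell(\D)\pm|W_\ell|\bar B_\ell,\qquad\text{so that}\qquad G_\ell^-\le W_\ell\bar Y_\ell\le G_\ell^+.
\]
We have $|W_\ell|\le2\Lambda/p_\ell$, and hence $\E[|W_\ell|\mid\F_\ell]\le2\Lambda$. Together with Proposition \ref{pkey}, this gives
\begin{equation}\label{sandwich}
|G_\ell^\pm|\le3|W_\ell|\le\frac{10}{p_\ell},\qquad\E[(G_\ell^\pm)^2\mid\F_\ell]\le\frac{100}{p_\ell},\qquad\big|\E[G_\ell^\pm\mid\F_\ell]-\vartheta_\ell\big|\le6\bar B_\ell.
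\end{equation}

\emph{Step 2.} Fix a nonempty layer $\A$, and let $\F_\A$ be generated by the design variables outside $\bigcup_{\ell\in\A}V_\ell$. Regions in $\A$ are disjoint, so the collections $V_\ell$, $\ell\in\A$, are disjoint. Each $p_\ell$ depends only on other layers. Thus $v_\A$ and the set of retained patches are $\F_\A$-measurable.

The treatment of a unit depends only on the patches whose regions contain it, and on the uniform variables linking these to each other or to owner $0$. So $G_\ell^\pm$ is a function of $V_\ell$ and the variables generating $\F_\A$. Given $\F_\A$, these terms are therefore independent across $\ell\in\A$, and each has the same law as it has given $\F_\ell$.

Apply Bernstein's inequality conditionally to the retained $\omega_\ell G_\ell^+$, and to the retained $-\omega_\ell G_\ell^-$, with $V=100v_\A$ and $M=10\sqrt{v_\A/\lambda}$. With probability at least $1-2e^{-\lambda}$,
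\[
\Big|\sum_{\text{retained }\ell\in\A}\omega_\ell(W_\ell\bar Y_\ell-\vartheta_\ell)\Big|\le6\sum_{\ell\in\A}\omega_\ell\bar B_\ell+18\sqrt{\lambda v_\A}.
\]
A discarded patch has $\omega_\ell\le(\omega_\ell^2/p_\ell)\sqrt{\lambda/v_\A}$. As $|\vartheta_\ell|\le2$, the sum of $\omega_\ell|\vartheta_\ell|$ over discarded patches is at most $2\sqrt{\lambda v_\A}$. Over the patches of level $k$, we have $\sum\omega_\ell\vartheta_\ell=\theta_n$ and $\sum\omega_\ell\bar B_\ell=B(2^k,\beta)$. A union bound over the $L$ layers proves (a).

\emph{Step 3.} Since $\eta_{bt}\ge1/(5b^2)$ and $\sum_bb^2/\varphi(b)=\pi^2/6$,
\[
\E[1/\eta_\ell]\le1+\sum_b5b^2q_b\le1+\frac1{2^dL}.
\]
The product $\pi_\ell$ has at most $2^dL$ independent factors, so $\E[1/\pi_\ell]\le e$. In case \eqref{wht}, $M_\ell\le|R_\ell|\le(b^*)^2$, so $(1-\eta_{b^*0})^{M_\ell}\ge3/4$. Also $w_{b^*0}\ge1$ and $b^*\lesssim2^{kd/2}$. In both cases, then, $\E[1/p_\ell]\lesssim L\varphi(\min\{\beta,2^{kd/2}\})$. Part (b) follows from $\hat\sigma_k^2\le400\cdot3^d\lambda\sum_\A v_\A$ and $\sum\omega_\ell^2\le2^{kd}/n$.
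\end{proof}

Both lower bounds use the probability density $f(u)\propto(1-u^2)_+^4$. Write $f_h=f(\cdot-h)$.

\begin{lemma}\label{ldens}
Let $|h|\le1$, $0<\tau\le1/2$ and $g=(1-\tau)f+(\tau/4)\bm1_{[-2,2]}$. For an absolute constant $C$,
\[
\int(\sqrt{f_h}-\sqrt f)^2\le Ch^2,\qquad\int_{-2}^2\frac{f_h^2}g\le1+C\Big(h^2+\tau+\frac{h^8}\tau\Big).
\]
\end{lemma}

\begin{proof}
All the densities vanish outside $[-2,2]$, and $\sqrt f$ is Lipschitz. This gives the first bound. For the second, let $\zeta(u)=(1-|u|)_+$. Then $|f'|\le C\zeta^3$, so $(f_h-f)^2\le Ch^2(\zeta^6+h^6)$. Also $(f-g)^2\le C\tau^2$ and $g\ge(\zeta^4+\tau)/C$ on $[-2,2]$. Now use $\int f_h^2/g=1+\int(f_h-g)^2/g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlog}]
Constants may depend on $(d,c_0,\gamma_1,\gamma_2)$, and $n$ is large. Let $\gamma'<\gamma''$ trisect $[\gamma_1,\gamma_2]$. We may assume that
\begin{equation}\label{good}
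\sup_{\Y(\psi_{\gamma_2},1)}\E(\tilde\theta-\theta_n)^2\le(\log^2n/n)^{2\gamma_2/(2\gamma_2+d)},
\end{equation}
since otherwise the claim holds with $c=1$.

\emph{Step 1.} We find a scale that the design neglects. There are $m_j=2^{(K-j)d}$ dyadic cubes of level $j$. For such a cube $Q$, let $x_Q(\z)=2^{-jd}\sum_{i\in Q\cap\N_n}z_i\in[0,1]$. Let $\dot x_Q$ be $x_Q$ minus the value for its parent cube, with $\dot x_Q=x_Q$ at level $K$. Define
\[
\epsilon_j(\z)=\frac1{m_j}\sum_{Q\text{ of level }j}\dot x_Q(\z)^2,\qquad J_k(\z)=\sum_{j=k}^K2^{-(j-k)d/2}\epsilon_j(\z).
\]
The value for a parent is the mean of the values for its children. By orthogonality of martingale differences, $\sum_j\epsilon_j\le1$, and so $\sum_kJ_k\le4$.

At least $c_1\log n$ levels $k\le K$ satisfy $n^{1/(2\gamma''+d)}\le2^k\le n^{1/(2\gamma'+d)}$. For one of them, $\E J_k(\D)\le4/(c_1\log n)$. Fix this $k$. The event
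\[
\mathcal E=\{J_k(\D)\le16/(c_1\log n)\}
\]
has probability at least $3/4$. With $m=m_k$, we have $n^{2\gamma'/(2\gamma'+d)}\le m\le c_0n^{2\gamma''/(2\gamma''+d)}$.

Let $\delta=am^{-1/2}\log n$ for a constant $a\in(0,1]$ chosen below, and define $\gamma$ by $2^{-k\gamma}=\delta$. Then $\gamma=\log n/(2k\log2)-d/2+o(1)$, which lies in $[\gamma_1,\gamma_2]$. Since $\delta^{2+d/\gamma}=a^22^{-Kd}\log^2n$,
\begin{equation}\label{delta}
\delta^2\ge(a^2/c_0)(\log^2n/n)^{2\gamma/(2\gamma+d)}.
\end{equation}

\emph{Step 2.} We construct two priors. For each dyadic cube $Q$ of level $j\ge k$, let $s_Q=2^{-(j-k)d/4}/32$. There are at most $2m$ such cubes. Given numbers $\xi_Q\in[-2,2]$, the baseline $y_i=\sum_{Q\ni i}s_Q\xi_Q$ satisfies $|y_i|\le1/2$.

Under prior 0, the $\xi_Q$ are i.i.d.\ with the density $g$ of Lemma \ref{ldens} for $\tau=1/m$, and $Y_i(\z)=y_i$. These outcomes lie in $\Y(\psi_{\gamma_2},1)$ and have $\theta_n=0$.

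Under prior 1, the $\xi_Q$ are i.i.d.\ with density $f$, and $Y_i(\z)=y_i+\delta x_{Q(i)}(\z)$, where $Q(i)$ is the cube of level $k$ containing $i$. Each outcome varies by at most $\delta=2^{-k\gamma}\le1/2$ and depends only on units within distance $2^k$. So these outcomes lie in $\Y(\psi_\gamma,1)$. Writing $n_Q=|Q\cap\N_n|$, the effect is the constant
\[
\theta^*=\frac\delta{n2^{kd}}\sum_{Q\text{ of level }k}n_Q^2\ge\frac{\delta n}{m2^{kd}}\ge\frac\delta{c_0}.
\]

\emph{Step 3.} We compare the two laws of the data, denoted $\prob_0$ and $\prob_1$. The value $x_{Q(i)}$ is the sum of $\dot x_Q$ over the cubes $Q\ni i$ of level at least $k$. Under prior 1, the observed outcomes are therefore
\[
\sum_{Q\ni i}s_Q(\xi_Q+h_Q),\qquad h_Q=\delta\dot x_Q(\D)/s_Q.
\]
This is the same function of $(\xi_Q+h_Q)_Q$ as the outcomes under prior 0 are of $(\xi_Q)_Q$. Since $s_Q\ge m^{-1/4}/32$, we have $|h_Q|\le32m^{-1/4}\log n$, so $|h_Q|\le1$ and $mh_Q^6\le1$. On $\mathcal E$,
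\[
\sum_Qh_Q^2=32^2\delta^2mJ_k(\D)\le Ca^2\log n.
\]
By Lemma \ref{ldens}, conditionally on $\Xi$ and on $\mathcal E$, the likelihood ratio of the two vectors has second moment at most
\[
\prod_Q\big(1+C(2h_Q^2+1/m)\big)\le C_1n^{C_1a^2},
\]
where $C_1$ does not depend on $a$.

Let $\mathcal T=\{\tilde\theta\ge\theta^*/2\}$ and $\kappa=2\gamma_2/(2\gamma_2+d)-2\gamma''/(2\gamma''+d)>0$. By \eqref{good}, Markov's inequality and the upper bound on $m$, we have $\prob_0(\mathcal T)\le4c_0^3a^{-2}n^{-\kappa}$. Choose $a$ with $C_1a^2\le\kappa/2$. The Cauchy--Schwarz inequality gives
\[
\prob_1(\mathcal T)\le\frac14+\big(C_1n^{\kappa/2}\prob_0(\mathcal T)\big)^{1/2}\le\frac12.
\]
The average risk under prior 1 is thus at least $(\theta^*)^2/8\ge\delta^2/(8c_0^2)$. The claim follows from \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torder}]
Take $k$ with $2^k\le r<2^{k+1}$. For a dyadic cube $Q$ of level $k$, let $n_Q$ be its number of units and $u_Q(\z)$ its number of untreated units. Write $u_Q=u_Q(\D)$.

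\emph{Step 1.} We show that the design rarely treats almost all of a cube. Draw independent uniform variables $\mu_Q$ on $[0,1]$, and then independent Bernoulli$(\mu_Q)$ variables $y_i$ for $i\in Q$. Set $Y_i(\z)=(1-z_i)y_i$, which has no interference. After $u_Q$ observations, the expected posterior variance of $\mu_Q$ is $1/(6(u_Q+2))$. That of $\sum_{i\in Q}y_i$ is at least $(n_Q-u_Q)^2$ times as large. Cubes are independent under the posterior, so
\[
\frac1{n^2}\,\E\sum_Q\frac{(n_Q-u_Q)^2}{6(u_Q+2)}\le\frac Hn.
\]
Using $n_Q^2\le2(n_Q-u_Q)^2+2u_Q^2$, we obtain
\begin{equation}\label{sutva}
\E\sum_Q\frac{n_Q^2}{u_Q+2}\le14Hn.
\end{equation}

\emph{Step 2.} We construct an effect that is small unless a cube is almost entirely treated. Let $b=\min\{\beta,\lfloor2^{kd/2}\rfloor\}$, and define a polynomial $F$ of degree $b$ by
\[
F(\sin^2x)=\frac{\sin((2b+1)x)}{(2b+1)\sin x}.
\]
Then $F(0)=1$, $|F(1)|\le1/3$, and $F(t)^2\le\min\{1,1/(4b^2t)\}$ on $[0,1]$. Considering $u_Q=0$ and $u_Q\ge1$ separately gives $F(u_Q/n_Q)^2\le2^{kd+1}/(b^2(u_Q+2))$.

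Call $Q$ \emph{full} if $n_Q\ge2^{kd}/(2c_0)$. There are at most $c_0n2^{-kd}$ cubes, so the full ones contain at least $n/2$ units. By \eqref{sutva} and $F^2\le1$,
\[
\E\sum_{Q\text{ full}}F(u_Q/n_Q)^2\lesssim\mathcal I:=\frac n{2^{kd}}\min\Big\{1,\frac H{b^2}\Big\}.
\]

Draw $\xi_Q$ i.i.d.\ with density $f$. Set $Y_i(\z)=\xi_Q/2+\delta F(u_Q(\z)/n_Q)$ for $i$ in a full cube $Q$, and $Y_i(\z)=0$ otherwise. If $0\le\delta\le\min\{1,\psi(r)\}/2$, these outcomes lie in $\Y(\psi,\beta)$, and $\theta_n$ is a constant of size at least $\delta/3$. It is zero when $\delta=0$.

Squared Hellinger distance is subadditive over independent coordinates. Conditioning on $\Xi$ and applying Lemma \ref{ldens}, its value between the laws of the data under $\delta$ and under $0$ is $\lesssim\delta^2\mathcal I$. Take $\delta^2=c\min\{1,\psi(r)^2,1/\mathcal I\}$, with $c$ small enough that the total variation distance is at most $1/2$. Under one of the two priors, any estimator then errs by at least $\delta/6$ with probability at least $1/4$. The claim follows because $2^{kd}\gtrsim r^d$ and $b^2\gtrsim\min\{\beta^2,r^d\}$.
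\end{proof}

\begin{proof}[Proof of Theorem \ref{tnet}]
If regions of levels $k\le k'$ meet, their centers are within distance $2r_{k'}$. So a region of level $k$ meets at most $2^{k'}$ regions of level $k'$. As in Step 3 of Lemma \ref{lband}, each of these has $\E[1/\eta_{\ell'}]\le1+1/(L2^{k'})$. Hence $\E[1/\pi_\ell]\le e$ and $\E[1/p_\ell]\le10eL2^k\varphi(\beta)$.

Define $G_\ell^\pm$ as in Step 1 of that lemma, with radius $r_k$. Then \eqref{sandwich} holds. For the weights \eqref{wext}, $\E[|W_\ell|\mid\F_\ell]$ equals $2\Lambda$ exactly, so $\E[G_\ell^\pm\mid\F_\ell]$ is non-random.

Fix a sign and two patches $\ell<\ell'$ of level $k$. If their regions are disjoint, then $G^\pm_{\ell'}$ is $\F_\ell$-measurable, and the two terms are uncorrelated. If the regions meet, $W_{\ell'}$ is still $\F_\ell$-measurable. Then $\E|W_\ell W_{\ell'}|=4\Lambda^2$, and the covariance is at most $72\Lambda^2\le200$ in absolute value. Therefore
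\[
\mathrm{Var}\Big(\frac1n\sum_{\ell\text{ of level }k}G_\ell^\pm\Big)\le\frac{1000eL2^k\varphi(\beta)+200\cdot2^k}n\le\frac{\alpha\hat\sigma_k^2}{2L}.
\]
Apply Chebyshev's inequality to these $2L$ averages. With probability at least $1-\alpha$, \eqref{band} holds with $B(r_k,\beta)$ in place of $B(2^k,\beta)$, and hence so does \eqref{oracle}.

Given $r\ge0$, take $k=\lceil\log_2\Delta(r)\rceil$. The largest value $r'\le r$ taken by $\rho$ has $\Delta(r')\le2^k$, so $\N(i,r)=\N(i,r')\subset\N(i,r_k)$ for all $i$. Thus $B(r_k,\beta)\le B(r,\beta)$, while $2^k\le2\Delta(r)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{belloni} Belloni, A., Fang, F. and Volfovsky, A. Neighborhood adaptive estimators for causal inference under network interference. arXiv:2212.03683.

\bibitem{blm} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

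\bibitem{brownlow} Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} 24.

\bibitem{cortez22} Cortez, M., Eichhorn, M. and Yu, C. L. (2022). Staggered rollout designs enable causal inference under interference without network knowledge. \emph{NeurIPS}.

\bibitem{cortez23} Cortez-Rodriguez, M., Eichhorn, M. and Yu, C. L. Exploiting neighborhood interference with low order interactions under unit randomized design. arXiv:2208.05553.

\bibitem{cortez25} Cortez-Rodriguez, M., Eichhorn, M. and Yu, C. L. (2025). Analysis of two-stage rollout designs with clustering for causal inference under network interference. \emph{AISTATS}. arXiv:2405.05119.

\bibitem{eichhorn} Eichhorn, M., Khan, S., Ugander, J. and Yu, C. L. Low-order outcomes and clustered designs: combining design and analysis for causal inference under network interference. arXiv:2405.07979.

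\bibitem{fn} Faridani, S. and Niehaus, P. Linear estimation of global average treatment effects. arXiv:2209.14181.

\bibitem{gl} Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39.

\bibitem{hoel} Hoel, P. G. and Levine, A. (1964). Optimal spacing and weighting in polynomial prediction. \emph{Ann. Math. Statist.} 35.

\bibitem{jiang} Jiang, Y. and Wang, H. Causal inference under network interference using a mixture of randomized experiments. arXiv:2309.00141.

\bibitem{khs} Kandiros, V., Harshaw, C. and S\"avje, F. A design-based minimax theory for network experiments. arXiv:2608.04909.

\bibitem{conflict} Kandiros, V., Pipis, C., Daskalakis, C. and Harshaw, C. The conflict graph design: estimating causal effects under arbitrary neighborhood interference. arXiv:2411.10908.

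\bibitem{karwa} Karwa, V. and Airoldi, E. M. Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

\bibitem{leaves} Lee, A. B., Mumford, D. and Huang, J. (2001). Occlusion models for natural images: a statistical study of a scale-invariant dead leaves model. \emph{Int. J. Comput. Vis.} 41.

\bibitem{lepski} Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35.

\bibitem{leungani} Leung, M. P. (2022). Causal inference under approximate neighborhood interference. \emph{Econometrica} 90.

\bibitem{leung22} Leung, M. P. (2022). Rate-optimal cluster-randomized designs for spatial interference. \emph{Ann. Statist.} 50. arXiv:2111.04219.

\bibitem{leungcrt} Leung, M. P. Cluster-randomized trials with cross-cluster interference. arXiv:2310.18836.

\bibitem{pouget18} Pouget-Abadie, J., Mirrokni, V., Parkes, D. C. and Airoldi, E. M. (2018). Optimizing cluster-based randomized experiments under monotonicity. \emph{KDD}. arXiv:1803.02876.

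\bibitem{pouget19} Pouget-Abadie, J. et al. (2019). Testing for arbitrary interference on experimentation platforms. \emph{Biometrika} 106. arXiv:1704.01190.

\bibitem{thiya} Thiyageswaran, V., McCormick, T. and Brennan, J. Data-adaptive exposure thresholds for the Horvitz--Thompson estimator of the average treatment effect in experiments with network interference. arXiv:2405.15887.

\bibitem{ugander} Ugander, J., Karrer, B., Backstrom, L. and Kleinberg, J. (2013). Graph cluster randomization: network exposure to multiple universes. \emph{KDD}.

\end{thebibliography}

\end{document}
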